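\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,enumerate}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\ind}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[A Black--Scholes limit for fractional markets]{Consistent price systems of least entropy and a Black--Scholes limit for fractional markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
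Conditional full support gives the fractional Black--Scholes market with proportional transaction costs $\eps$ so many consistent price systems that superreplication prices become trivial. We study the systems of least relative entropy, which govern investment and pricing under exponential utility. For Hurst index $H>1/4$, volatility $\sigma$ and horizon $T$, the least entropy is $(c_H+o(1))T(\sigma/\eps)^{1/H}$ as $\eps\to0$. Under every nearly optimal system the stock behaves like a geometric Brownian motion with variance $a_H\sigma^{1/H}\eps^{2-1/H}$ per unit of time, where $a_H>0$. For every $H\in(0,1)$, when the total variance has a finite positive limit, indifference prices converge to Black--Scholes prices. With fixed parameters and $H<1/4$, the constant $c_H$ is replaced by a strictly larger one, the small-ball constant of fractional Brownian motion.
\end{abstract}

\maketitle

\section{Introduction}

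\subsection{Preliminaries}
This paper is about the value of trading, and the prices of options, in the standard example of a market with \emph{conditional full support} (CFS). A positive continuous process has CFS if, given its past at any time, it follows every positive continuous continuation arbitrarily closely with positive probability. The example is the fractional Black--Scholes market
\begin{equation}\label{model}
S_t=s_0\exp(\mu t+\sigma B^H_t),\qquad t\in[0,T],
\end{equation}
in its natural filtration. Here $B^H$ is a standard fractional Brownian motion with Hurst index $H\in(0,1)$, and $\sigma>0$. Shares are bought at $e^{\eps}S$ and sold at $e^{-\eps}S$.

A \emph{consistent price system} is a pair $(\bQ,\tilde S)$ of a probability $\bQ\ll\bP$ and a $\bQ$-local martingale $\tilde S$ with $e^{-\eps}S\le\tilde S\le e^{\eps}S$. Guasoni, R\'asonyi, and Schachermayer \cite{GRS} proved that $S$ has CFS, and that CFS yields such a system with $\bQ\sim\bP$ for every $\eps>0$. Put
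\[
\Ent(\bQ)=\bE_{\bQ}\Big[\log\frac{\ud\bQ}{\ud\bP}\Big],\qquad \sE=\inf\Ent(\bQ),\qquad N=T(\sigma/\eps)^{1/H},
\]
where the infimum is over all consistent price systems. The number $N$ is the horizon divided by the time that the price typically needs to move by $\eps$.

All limits are taken along a sequence of markets with $H$ and $s_0$ fixed and
\begin{equation}\label{standing}
\eps\to0,\qquad N\to\infty,\qquad \mu T^{1-H}/\sigma=o(\sqrt N).
\end{equation}
This includes the case of \emph{fixed parameters}, where only $\eps$ varies.

\subsection{Main results of the paper}
A convex minimization problem on Wiener space defines three finite constants $a_H$, $b_H$, $c_H$ that depend only on $H$. We show that $a_H>0$, that $c_H<b_H$, that $c_H>0$ unless $H=1/2$, and that $b_H$ is the small-ball constant of $B^H$ (Theorem \ref{constants}). Our results are as follows.

\begin{enumerate}[(R$^1$)]
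\item \emph{Least entropy} (Theorem \ref{entropy}). We have $\sE/N\to c_H$ if $\eps N^{1/2-H}\to0$, and $\sE/N\to b_H$ if $\eps N^{1/2-H}\to\infty$. With fixed parameters, these are the cases $H>1/4$ and $H<1/4$.

\item \emph{Effective volatility} (Theorem \ref{volatility}). In the first case, under every system with entropy $\sE+o(N)$, the quadratic variation of $\log\tilde S$ is asymptotically deterministic and linear in time, with rate
\begin{equation}\label{Sigma}
\Sigma^2=a_H\,\sigma^{1/H}\eps^{2-1/H}.
\end{equation}

\item \emph{Option prices} (Corollary \ref{prices}). If $\Sigma^2T\to v\in(0,\infty)$, then the exponential indifference price of every bounded continuous path-dependent claim tends to its Black--Scholes price with total variance $v$. This holds for all $H\in(0,1)$ and every risk aversion of order $o(N)$.
\end{enumerate}

We do not find the constants in closed form for $H\neq1/2$. With fixed parameters and $H=1/4$, we prove only that the limit points of $\sE/N$ lie in $[c_H,b_H]$.

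\subsection{Motivation}
CFS has two consequences in \cite{GRS}. It excludes arbitrage under arbitrarily small costs. It also forces the superreplication price of a vanilla option to tend to the concave envelope of its payoff, the ``face-lifting'' theorem. Thus the property that makes \eqref{model} a legitimate model also makes its no-arbitrage bounds useless, and it leaves open what an option should cost.

The usual remedy is to price by utility indifference. For $H=1/2$, small costs then give a perturbation of the frictionless price \cite{BS,WW}. For $H\ne1/2$ the frictionless market has arbitrage, so there is no optimum to perturb. Result (R$^3$) shows that a Black--Scholes formula appears nonetheless. Its variance is proportional to $T$, in contrast to the variance $\sigma^2T^{2H}$ of the Wick-calculus formulas criticized in \cite{BH}. Its volatility is set jointly by the roughness of the price and the size of the spread.

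\subsection{Previous results}
Guasoni \cite{Gu} showed that transaction costs remove arbitrage from \eqref{model}. After \cite{GRS}, CFS was established for Brownian moving averages by Cherny \cite{Ch}, and for stochastic integrals and stochastic volatility models by Pakkanen \cite{Pa}. These results are qualitative. They do not say how far a consistent price system must be from $\bP$, or what the closest ones look like.

Czichowsky and Schachermayer \cite{CS} developed the duality for exponential utility in \eqref{model} and proved that a shadow price exists. Czichowsky, Peyre, Schachermayer, and Yang \cite{CPSY} treated utilities on the half-line and left a quantitative analysis to future work. Quantitative results concern other problems, such as hedging errors under vanishing costs \cite{Az}, long-run profits under superlinear price impact \cite{GNR}, and the tracking of a fractional Brownian motion \cite{Au}. We know of no earlier determination of the small-cost asymptotics of the optimal utility, or of indifference prices, in \eqref{model} with $H\ne1/2$.

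Several ideas below come from elsewhere. We use F\"ollmer's identity between entropy and the energy of a drift \cite{Fo,Le}. Dual problems in Gaussian markets have been treated as convex control problems in \cite{BDR}. Averaging over time shifts is standard in ergodic theory and homogenization. The removal of the past of $B^H$ at negligible cost follows Li and Linde \cite{LL}, who proved that the small-ball constant exists.

\subsection{Outline of the paper}
Section \ref{basic} relates consistent price systems to a stationary convex problem. Section \ref{main} states and proves the main theorems. Section \ref{appl} applies them to investment and option pricing.

\subsection{Notations and conventions}
We suppress the index of the sequence of markets. The letter $C$ denotes constants that do not depend on the position in that sequence. We put $\varkappa=H-1/2$, write $\sH^{\varkappa}$ for the $L^2$-Sobolev space of order $\varkappa$ on $\R$, and abbreviate ``uniformly integrable'' to UI.

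Let $K(t)=k_Ht^{\varkappa}$, where $k_H$ is the constant in the Mandelbrot--Van Ness representation
\begin{equation}\label{MVN}
B^H_t\overset{\mathrm{law}}{=}\psi_t+\int_0^tK(t-r)\,\ud W_r,\qquad
\psi_t=\int_{-\infty}^0\big(K(t-r)-K(-r)\big)\ud W_r .
\end{equation}
We also use the representation $B^H_t=\int_0^tK_H(t,r)\,\ud W_r$, in which the Brownian motion $W$ generates the same filtration as $B^H$, and
\[
K_H(t,r)=K(t-r)\,{}_2F_1(\varkappa,-\varkappa;\varkappa+1;1-t/r);
\]
see \cite{DU}. We need two facts about this kernel. First, $\int_s^tK_H(t,r)^2\ud r\le(t-s)^{2H}$, because the left side is a conditional variance. Second, for each $t>0$,
\begin{equation}\label{kernel}
\delta_t(u)=\|K_H(u+t,u+\cdot)-K(t-\cdot)\|_{L^2(0,t)}\quad\text{is bounded, and }\lim_{u\to\infty}\delta_t(u)=0.
\end{equation}

Finally, we recall Talagrand's small-ball bound \cite[Section 3.4]{LS}. Let $G$ be a continuous centred Gaussian process on $[0,1]$ with $G_0=0$. Suppose that, for all $\delta\le1$, the interval is covered by $C\delta^{-p}$ balls of radius $\delta$ in the $L^2$-metric of $G$. Then $\bP[\sup|G|\le\delta]\ge\exp(-C'\delta^{-p})$ for $\delta\le1$.

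\section{Basic results on consistent price systems}\label{basic}

We measure time in units of $T/N$ and the log-price in units of $\eps$. By self-similarity,
\[
X_t:=\eps^{-1}\log(S_{tT/N}/s_0)=\beta t+B^H_t,\qquad t\in[0,N],
\]
for a new fractional Brownian motion, again called $B^H$. The last condition in \eqref{standing} reads $\beta^2N^{2-2H}=o(N)$. From now on $\bP$ is the law of $X$.

A consistent price system becomes a pair $(\bQ,\tilde X)$ such that $|X-\tilde X|\le1$ and $e^{\eps\tilde X}$ is a $\bQ$-local martingale. We call such a pair a \emph{system}. In this rescaled form we also allow $\eps=0$, which means that $\tilde X$ itself is a local martingale.

\begin{rem}\label{projection}
Systems may be built on any filtered space. Let $X'$ be continuous and adapted, with law $\bQ\ll\bP$. Suppose that $|X'-M|\le1$, where $e^{\eps M}$ is a martingale ($M$ is one, if $\eps=0$). The optional projection of this martingale on the filtration of $X'$ is a martingale with the same bounds. Hence $\bQ$ belongs to a system.
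\end{rem}

Consider a system of finite entropy, and let $\bE$ denote expectation under $\bQ$. By \cite{Fo,Le}, $\ud W=\ud B+\theta\,\ud t$, where $B$ is a $\bQ$-Brownian motion and
\[
\Ent(\bQ)=\frac12\bE\int_0^N\theta_t^2\,\ud t .
\]
Every $\bQ$-local martingale is a stochastic integral with respect to $B$ \cite[Theorem III.5.24]{JS}. So $\ud\tilde X=m\,\ud B-\frac\eps2m^2\ud t$ for some predictable $m$. With $Y=X-\tilde X\in[-1,1]$, we obtain for $s<t$ that
\begin{equation}\label{identity}
Y_t+\int_s^tm_r\,\ud B_r-\frac\eps2\int_s^tm_r^2\,\ud r-\int_s^tK_H(t,r)(\ud B_r+\theta_r\ud r)\quad\text{is $\sF_s$-measurable.}
\end{equation}
Apart from the It\^o term, this relation is affine in $(\theta,m,Y)$. The first lemma controls that term.

\begin{lem}[Quadratic variation]\label{qv}
There are $\eps_0>0$ and $C$, depending only on $H$, with the following property. For $\eps\le\eps_0$, every system of finite entropy, every $t_1\le N$ and every stopping time $\rho\le t_1$,
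\[
\bE\Big[\int_\rho^{t_1}m_r^2\,\ud r\,\Big|\,\sF_\rho\Big]\le C\,\bE\Big[1+t_1-\rho+\int_\rho^{t_1}\theta_r^2\,\ud r\,\Big|\,\sF_\rho\Big].
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be a constant, chosen below, and let $\eps_0=1/(100\Lambda)$. Starting from $\rho$, divide time into steps. A step that begins at $\tau<t_1$ ends at the first time $\tau'$ at which
\[
\tau'=t_1,\quad\text{or}\quad\tau'=\tau+1,\quad\text{or}\quad\int_\tau^{\tau'}\theta_r^2\,\ud r=1,\quad\text{or}\quad|\tilde X_{\tau'}-\tilde X_\tau|=\Lambda .
\]
In the last case we call the step an \emph{exit}.

Fix a step, condition on $\sF_\tau$, and put $Z_t=\tilde X_{t\wedge\tau'}-\tilde X_\tau$. The drift of $Z^2$ is $(1-\eps Z)\,\ud\langle Z\rangle$. Hence $\bE\langle Z\rangle_{\tau'}\le2\Lambda^2$, and so $|\bE Z_t|\le\eps\Lambda^2\le\Lambda/100$ for all $t$.

For $t\in[\tau,\tau']$,
\[
Z_t=g(t)+\int_\tau^tK_H(t,r)\,\ud B_r+\int_\tau^tK_H(t,r)\theta_r\,\ud r-(Y_t-Y_\tau),
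\]
where $g$ is an $\sF_\tau$-measurable continuous function with $g(\tau)=0$. The last two terms add up to at most $3$ in absolute value. The stochastic integral is conditionally Gaussian, and its increments have variance at most $|t-t'|^{2H}$. We can therefore choose $\Lambda=\Lambda(H)$ so that the event $\{\sup_{[\tau,\tau']}|Z-g|\le\Lambda/10\}$ has conditional probability at least $0.99$.

Let $p$ be the conditional probability that this event occurs and the step is an exit. When both happen, $|g|$ reaches $\Lambda/2$ before $\tau'$. Let $t_0$ be the first time it does so; this time is $\sF_\tau$-measurable. Then $Z_{t_0}$ has the sign of $g(t_0)$, and $|Z_{t_0}|\ge0.4\Lambda$. It follows that $0.4p-(1-p)\le0.01$. So an exit has conditional probability at most $p+0.01<3/4$.

At most $1+t_1-\rho+\int_\rho^{t_1}\theta^2$ steps are not exits. The expected number of all steps is at most four times the expected number of these, and each step contributes at most $2\Lambda^2$.
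\end{proof}

We next define the stationary version of \eqref{identity}. Let $W$ be the coordinate process on two-sided Wiener space, with expectation $\bE^*$ and $L^2$-norm $\|\cdot\|$. Let $\sG_t$ be generated by the increments of $W$ up to time $t$, and let $\vartheta_tW=W_{t+\cdot}-W_t$ be the shift, which is ergodic. For $\zeta\in L^2(\sG_0)$, write $\zeta_t$ for a predictable version of $\zeta\circ\vartheta_t$.

A triple $(\theta,m,Y)\in L^2(\sG_0)^3$ is \emph{feasible with width $w$} if $|Y|\le w$ and, for every $t>0$,
\begin{equation}\label{cell}
Y_t+\int_0^tm_r\,\ud W_r-\int_0^tK(t-r)(\ud W_r+\theta_r\ud r)\quad\text{is $\sG_0$-measurable.}
\end{equation}
The width is $1$ unless stated otherwise. Feasible triples form a closed convex set. Define
\begin{equation}\label{cb}
\begin{split}
c_H&=\inf\{\tfrac12\|\theta\|^2:(\theta,m,Y)\text{ is feasible}\},\\
b_H&=\inf\{\tfrac12\|\theta\|^2:(\theta,0,Y)\text{ is feasible}\}.
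\end{split}
\end{equation}

Given a system, extend $B$ to a two-sided Brownian motion by independent increments, and put its past into $\sF_0$. Set $\theta$, $m$ and $Y$ equal to zero outside $[0,N]$. Define $\bar\theta\in L^2(\sG_0)$ by
\[
\bE^*[\bar\theta\zeta]=\frac1N\int_0^N\bE[\theta_u\,\zeta(\vartheta_uB)]\,\ud u,\qquad\zeta\in L^2(\sG_0),
\]
and define $\bar m$ and $\bar Y$ in the same way. Then
\begin{equation}\label{jensen}
\frac12\|\bar\theta\|^2\le\frac{\Ent(\bQ)}N,\qquad\|\bar m\|^2\le\frac1N\bE\int_0^Nm_t^2\,\ud t,\qquad|\bar Y|\le1 .
\end{equation}

\begin{lem}[Averaging]\label{averaging}
Take systems with $\eps\to0$ (or $\eps=0$), $N\to\infty$ and $\Ent(\bQ)=O(N)$. Then the triples $(\bar\theta,\bar m,\bar Y)$ are bounded in $L^2$, and all their weak limit points are feasible.
\end{lem}

\begin{proof}
Lemma \ref{qv} gives $\bE\int_0^Nm^2=O(N)$, so the triples are bounded.

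Fix $t>0$ and a bounded $\sG_t$-measurable $\zeta$ with $\bE^*[\zeta|\sG_0]=0$. Write $\zeta=\int_0^tz_r\,\ud W_r$ and $\zeta^u=\zeta(\vartheta_uB)$. Since $\bE[\zeta^u|\sF_u]=0$, testing \eqref{identity} on $[u,u+t]$ against $\zeta^u$ gives
\begin{multline*}
\bE[Y_{u+t}\zeta^u]+\int_0^t\bE[m_{u+r}\,z_r(\vartheta_uB)]\,\ud r\\
-\int_0^tK_H(u+t,u+r)\big(\bE^*z_r+\bE[\theta_{u+r}\zeta^u]\big)\ud r=\frac\eps2\bE\Big[\zeta^u\int_u^{u+t}m_r^2\,\ud r\Big].
\end{multline*}
Integrate over $u\in[0,N-t]$ and divide by $N$. The right side becomes $O(\eps)$. By \eqref{kernel} and the Cauchy--Schwarz inequality, replacing the kernel with $K(t-r)$ costs $o(1)$. For fixed $r$, extending the range of $u+r$ to $[0,N]$ costs $O(N^{-1/2})$. We obtain
\[
\bE^*\Big[\zeta\Big(\bar Y_t+\int_0^t\bar m_r\,\ud W_r-\int_0^tK(t-r)(\ud W_r+\bar\theta_r\ud r)\Big)\Big]\longrightarrow0 .
\]
This expression is weakly continuous in the triple. The variables $\zeta$ are dense in $L^2(\sG_t)\ominus L^2(\sG_0)$, so \eqref{cell} holds in the limit.
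\end{proof}

We call a triple \emph{centred} if $\bE^*\theta=\bE^*Y=0$.

\begin{lem}[Minimizers]\label{minimizers}
Both infima in \eqref{cb} are finite and attained. All minimizers for $c_H$ have the same first two components $(\theta^*,m^*)$. For every $w>0$ there is a centred feasible triple of width $w$ with $\frac12\|\theta\|^2\le c_Hw^{-1/H}$, and one with $m=0$ and $\frac12\|\theta\|^2\le b_Hw^{-1/H}$.
\end{lem}

\begin{proof}
Put
\begin{equation}\label{ell}
\ell(N)=-\log\bP\Big[\sup_{[0,N]}|B^H|\le1\Big].
\end{equation}
Talagrand's bound and scaling give $\ell(N)=O(N)$. For $\beta=0$, conditioning on the event in \eqref{ell} gives a system with $\tilde X=0$ and entropy $\ell(N)$. Lemma \ref{averaging} therefore yields
\begin{equation}\label{blower}
c_H\le b_H\le\liminf_{N\to\infty}\ell(N)/N<\infty .
\end{equation}

Testing \eqref{cell} at $t=1$ against $\int_0^1m\,\ud W$ shows that $\|m\|\le C(1+\|\theta\|)$. So the infima are attained by weak compactness, and $\theta^*$ is unique by strict convexity. If $(\theta,m,Y)$ and $(\theta,m',Y')$ are feasible, then testing the difference against $\int_0^t(m-m')\,\ud W$ gives $\sqrt t\,\|m-m'\|\le2$ for all $t$. Hence $m=m'$.

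If a triple is feasible, so is $(-\theta(-W),m(-W),-Y(-W))$, and the average of the two is centred. Finally, with $W^\lambda_t=\lambda^{-1/2}W_{\lambda t}$, the triple
\[
\big(\lambda^{-1/2}\theta(W^\lambda),\ \lambda^{\varkappa}m(W^\lambda),\ \lambda^HY(W^\lambda)\big)
\]
is feasible with width $\lambda^H$.
\end{proof}

We can now define the third constant:
\[
a_H=\|m^*\|^2 .
\]
The next two lemmas lead back from triples to systems. Let $\hat\sG=\sigma(W_r:r\ge0)$ and $\hat\zeta_t=\bE^*[\zeta_t|\hat\sG]$. This operation integrates out the past before time $0$, so $\hat\zeta$ is adapted to $(W_r)_{r\ge0}$.

\begin{lem}[Restart]\label{restart}
Let $(\theta,m,Y)$ be centred and feasible with width $w$, and put $\hat M=\int_0^\cdot\hat m\,\ud W$. Then $\hat Y$ has a continuous version with $\hat Y_0=0$ and $|\hat Y|\le w$, and
\[
\int_0^tK(t-r)(\ud W_r+\hat\theta_r\ud r)=\hat M_t+\hat Y_t,\qquad\bE^*\hat\theta_t^2\le\|\theta\|^2,\qquad t\ge0 .
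\]
\end{lem}

\begin{proof}
The variable in \eqref{cell} has mean zero and is independent of $\hat\sG$. Take its conditional expectation given $\hat\sG$.
\end{proof}

\begin{lem}[Adding the past]\label{past}
Fix $\eta>0$. Let $W$ be a Brownian motion and $\theta$ a progressive process, possibly depending on $N$, with $\frac12\bE\int_0^N\theta^2\le(c+o(1))N$. There is a continuous process $\psi'$, independent of $(W,\theta)$, with $|\psi'|\le\eta$ on $[0,N]$, such that the law $\bQ$ of
\[
X'_t=\psi'_t+\int_0^tK(t-r)(\ud W_r+\theta_r\ud r),\qquad t\in[0,N],
\]
satisfies $\Ent(\bQ)\le(c+o(1))N$.
\end{lem}

\begin{proof}
The process $\psi$ in \eqref{MVN} is $H$-self-similar. Its derivative at $t$ has $L^2$-norm $Ct^{H-1}$, so $\|\psi_t-\psi_r\|_{L^2}\le C|t^H-r^H|$. Talagrand's bound with $p=1$ shows that $\{\sup_{[0,N]}|\psi|\le\eta\}$ has probability at least $\exp(-CN^H/\eta)$ for large $N$. Let $\psi'$ have the law of $\psi$ conditioned on this event.

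For a suitable constant, $\theta^\beta_r=\mathrm{const}\cdot\beta r^{-\varkappa}$ satisfies $\int_0^tK(t-r)\theta^\beta_r\,\ud r=\beta t$, and $\int_0^N(\theta^\beta)^2=o(N)$. With $W'=W+\int_0^\cdot(\theta-\theta^\beta)\,\ud r$, we have
\[
X'_t=\beta t+\psi'_t+\int_0^tK(t-r)\,\ud W'_r .
\]
The entropy of $W'$ relative to Wiener measure is at most $\frac12\bE\int_0^N(\theta-\theta^\beta)^2$; see \cite{Le}. The entropy of $\psi'$ relative to $\psi$ is $O(N^H)$. These entropies add, and applying the map in \eqref{MVN} cannot increase their sum.
\end{proof}

\section{Consistent price systems of least entropy}\label{main}

\subsection{The constants}
The constant $b_H$ is the cost of holding the shadow price still. We first show that letting it move is strictly cheaper.

\begin{thm}[Constants]\label{constants}
For every $H\in(0,1)$,
\[
0\le c_H<b_H=\lim_{N\to\infty}-\frac1N\log\bP\Big[\sup_{[0,N]}|B^H|\le1\Big],\qquad 0<a_H<\infty .
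\]
Moreover, $c_H>0$ if $H\ne1/2$, while $c_{1/2}=0$ and $a_{1/2}=1$.
\end{thm}

\begin{proof}
\emph{Step 1: Small balls.} Apply Lemmas \ref{restart} and \ref{past} to the triple with $m=0$ and width $1-\eta$ from Lemma \ref{minimizers}, and then let $\eta\to0$. This gives laws $\bQ$ with
\begin{equation}\label{frozen}
\bQ\Big[\sup_{[0,N]}|X|\le1\Big]=1,\qquad\Ent(\bQ)\le(b_H+o(1))N .
\end{equation}
A law carried by an event $A$ has entropy at least $-\log\bP[A]$. Taking $\beta=0$ and using \eqref{blower}, we get $\ell(N)/N\to b_H$.

\emph{Step 2: Rare moves.} Let $\eps=\beta=0$ and let $N$ be an integer. We let the shadow price move in a small fraction $p$ of the unit intervals. This costs $O(p)$ per unit of time and saves an entropy of order $p\log(1/p)$.

Let $\xi_0,\dots,\xi_{N-1}$ be independent Bernoulli variables with mean $p$. Let $A_\xi$ be the set of paths $x$ with $|x|\le1$ on $[0,N]$, and with $|x|\le1/10$ on $[i,i+1]$ whenever $\xi_i=1$. We claim that
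\begin{equation}\label{narrow}
\bP[A_\xi]\ge q^{\sum_i\xi_i}e^{-\ell(N)},\qquad q=\tfrac1{20}\,\bP\Big[\sup_{[0,1]}|B^H|\le\tfrac1{20}\Big]>0 .
\end{equation}
Let $A$ be a closed symmetric convex subset of the unit ball, of positive measure. Given $A$, the law of $x_i$ is even, log-concave \cite{Bo} and carried by $[-1,1]$. So the extra constraint $|x_i|\le1/20$ retains at least $1/20$ of the mass. By the Gaussian correlation inequality \cite{Ro}, symmetric convex sets are positively correlated. So the further constraint $\sup_{[i,i+1]}|x-x_i|\le1/20$ retains at least the fraction $20q$. Imposing these constraints for one index after another proves \eqref{narrow}.

Given $\xi$, let $V$ have law $\bP[\,\cdot\,|A_\xi]$. Let $\varsigma_{ij}$, $j=0,1,2$, be fair signs, independent of each other and of $(\xi,V)$. Put $t_{ij}=i+j/3$. Let $\varrho$ be a smooth nondecreasing function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1/3,\infty)$. Define
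\[
M_t=\frac34\sum_{i,j}\xi_i\varsigma_{ij}\ind_{\{t\ge t_{ij}\}},\qquad h_t=\frac34\sum_{i,j}\xi_i\varsigma_{ij}\,\varrho(t-t_{ij}),\qquad X'=V+h .
\]
Then $|X'-M|\le1$. The process $M$ is a martingale in the filtration that contains $(\xi,V)$ from the start and reveals $\varsigma_{ij}$ at time $t_{ij}$. By Remark \ref{projection}, the law $\bQ$ of $X'$ belongs to a system, once we know that its entropy is finite.

The Cameron--Martin formula and the symmetry of $A_\xi$ show that the law of $X'$ given $(\xi,\varsigma)$ has entropy $-\log\bP[A_\xi]+\frac12\|h\|_{\mathrm{CM}}^2$. We can write $\varrho(t)=\int_0^tK(t-r)f(r)\,\ud r$, where $f$ is smooth and decays like $r^{-H-1/2}$, so $f\in L^2(0,\infty)$. By \eqref{MVN}, every translate $\varrho(\cdot-t_{ij})$ has Cameron--Martin norm at most $\|f\|_{L^2}$. Since the signs are orthogonal, $\bE\|h\|_{\mathrm{CM}}^2\le CpN$.

The entropy of a mixture is the mean entropy of its components minus the mutual information $\mathrm I$ between the label and the sample. As the $\xi_i$ are independent,
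\[
\Ent(\bQ)\le\ell(N)+CpN-\mathrm I(\xi;X')\le\ell(N)+CpN-\sum_i\mathrm I(\xi_i;X').
\]
The event $\{|X'_{i+1}-X'_i|>2\}$ implies $\xi_i=1$. It occurs whenever $\xi_i=1$ and the three signs $\varsigma_{ij}$ agree, because $9/4-1/5>2$. Hence $\mathrm I(\xi_i;X')\ge\frac p4\log\frac1p$. Lemma \ref{averaging} and Step 1 now give
\[
c_H\le b_H+Cp-\frac p4\log\frac1p ,
\]
which is less than $b_H$ for small $p$. In particular $m^*\ne0$, so $a_H>0$.

\emph{Step 3: Positivity of $c_H$.} Suppose that $(0,m,Y)$ is feasible. Project \eqref{cell} on the Wiener integrals over $[0,t]$. This gives $\int_0^t(K(r)-\bE^*m)^2\,\ud r\le1$ for all $t$, which is impossible unless $H=1/2$. For $H=1/2$, the triple $(0,1,0)$ is feasible.
\end{proof}

\subsection{The least entropy}

\begin{thm}[Least entropy]\label{entropy}
Under \eqref{standing}, all limit points of $\sE/N$ lie in $[c_H,b_H]$. Moreover:
\begin{enumerate}[\upshape(a)]
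\item if $\eps N^{1/2-H}\to0$, then $\sE/N\to c_H$;
\item if $\eps N^{1/2-H}\to\infty$, then $\sE/N\to b_H$.
\end{enumerate}
\end{thm}

\begin{rem}
The two regimes come from It\^o's correction. If $\tilde X$ has quadratic variation of order $N$, then $X$ must drift down by an amount of order $\eps N$. Such a drift costs an entropy of order $\eps^2N^{2-2H}$, to be compared with $N$. With fixed parameters, $\eps N^{1/2-H}$ is a constant multiple of $\eps^{2-1/(2H)}$, so the transition is at $H=1/4$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{entropy} (beginning)]
The laws in \eqref{frozen}, with $\tilde X=0$, show that $\limsup\sE/N\le b_H$. Apply Lemma \ref{averaging} and \eqref{jensen} to systems with entropy at most $\sE+1$. This gives $\liminf\sE/N\ge c_H$. For the same systems,
\[
\frac\eps2\,\bE\int_0^Nm_t^2\,\ud t=\bE[\tilde X_0-\tilde X_N]\le2+|\beta|N+N^H\sqrt{2\,\Ent(\bQ)}\le CN^{H+1/2}.
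\]
In case (b) it follows that $\|\bar m\|\to0$. Every limit triple then has $m=0$, so $\liminf\sE/N\ge b_H$.
\renewcommand{\qedsymbol}{}
\end{proof}

It remains to prove the upper bound in (a). To compensate for It\^o's correction, we need a martingale whose quadratic variation is bounded on each unit interval. The next lemma provides one at a small extra cost.

We use two standard properties of $\sH^\varkappa$ for $|\varkappa|<1/2$; see \cite{Tr}. Multiplication by the indicator of an interval is bounded, uniformly over all intervals. Also, $\|\sum_if_i\|_{\sH^\varkappa}^2\le C\sum_i\|f_i\|_{\sH^\varkappa}^2$ if each $f_i$ is supported in $[i,i+1]$.

\begin{lem}[Truncation]\label{truncation}
Let $\eta\in(0,1/4)$ and $\delta>0$. There is $R<\infty$ such that, for all sufficiently large integers $N$, there are a progressive process $\theta'$ and a continuous martingale $\tilde M$ on $[0,N]$, with $\tilde M_0=0$ and
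\begin{gather*}
\Big|\int_0^tK(t-r)(\ud W_r+\theta'_r\ud r)-\tilde M_t\Big|\le1-2\eta,\qquad\langle\tilde M\rangle_{i+1}-\langle\tilde M\rangle_i\le R,\\
\frac12\bE^*\int_0^N(\theta'_t)^2\,\ud t\le\big(c_H(1-4\eta)^{-1/H}+\delta\big)N ,
\end{gather*}
for all $t\in[0,N]$ and $i=0,\dots,N-1$.
\end{lem}

\begin{proof}
From Lemma \ref{minimizers}, take the triple $(\theta,m,Y)$ associated with $c_H$ and width $1-4\eta$, and the triple $(\theta^0,0,Y^0)$ of width $\eta$. Put $U=\hat Y-\hat Y^0$ and $f=\hat\theta-\hat\theta^0$, with $f=0$ at negative times. By Lemma \ref{restart}, $|U|\le1-3\eta$ and
\[
V_t:=\hat M_t+U_t=\int_0^tK(t-r)f_r\,\ud r .
\]

\emph{Step 1: Local bounds.} Let $I_i=[i,i+1]$ and $q_i=\int_{I_i}\hat m^2$. We claim that the variables
\[
\Xi_i=1+q_i+\|\ind_{I_i}\dot V\|_{\sH^\varkappa}^2+\|\ind_{I_i}U\|_{\sH^\varkappa}^2,\qquad i\ge0,
\]
are UI.

On $I_i$, split $V=V^1+V^2$, where $V^1$ is the contribution of $f\ind_{[i-1,i+1]}$. A smooth truncation of $K$ has Fourier transform $O((1+|\lambda|)^{-\varkappa-1})$. So $V^1$ agrees on $I_i$ with a function whose $\sH^{\varkappa+1}$-norm is at most $C\|f\|_{L^2(i-1,i+1)}$. The other part satisfies
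\[
|\ddot V^2|\le C\int_{-\infty}^{i-1}(i-r)^{\varkappa-2}|f_r|\,\ud r\quad\text{on }I_i,
\]
and its mean slope is controlled by $V^1$ and by $|V_{i+1}-V_i|\le2+|\hat M_{i+1}-\hat M_i|$. Since $U=U_i+(V-V_i)-(\hat M-\hat M_i)$, we obtain
\[
\Xi_i\le C\Big(1+q_i+|\hat M_{i+1}-\hat M_i|^2+\|\ind_{I_i}(\hat M-\hat M_i)\|_{\sH^\varkappa}^2+\int_{-\infty}^{i+1}(2+i-r)^{\varkappa-2}f_r^2\,\ud r\Big).
\]
By Jensen's inequality, the right side is at most the $\hat\sG$-conditional expectation of the same expression formed from $m$ and $\theta-\theta^0$. The law of that expression does not depend on $i$. Its mean is finite, because $\varkappa<1/2$ and the stationary martingale has increments of variance $\|m\|^2|t-r|$. This proves the claim.

\emph{Step 2: Stopping and resuming.} Call $I_i$ \emph{bad} if $q_i\ge R$. Let $\tau_i$ be the first time in $I_i$ at which $\int_i^t\hat m^2=R$, and let $\tau_i=i+1$ if there is none. Put $\chi_i(t)=t-i$ if $I_{i-1}$ is bad, and $\chi_i(t)=1$ otherwise. Start from $\tilde M_0=\tilde U_0=0$. For $t\in I_i$ and $t'=t\wedge\tau_i$, define
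\[
\tilde M_t=\tilde M_i+\int_i^{t'}\chi_i\,\ud\hat M,\qquad\tilde U_t=\chi_i(t')U_{t'}+(1-\chi_i(t'))\tilde U_i .
\]
Both processes are continuous and adapted. We have $|\tilde U|\le1-3\eta$, and $\langle\tilde M\rangle$ grows by at most $R$ on $I_i$. Integration by parts gives, on $I_i$,
\[
\ud(\tilde M+\tilde U)=\ind_{\{t\le\tau_i\}}\big(\chi_i\,\ud V+\dot\chi_i\,(U-\tilde U_i)\,\ud t\big).
\]

Let $\Gamma=(\tilde M-\hat M)+(\tilde U-U)$ on $[0,N]$, extended by constants outside. Let $E_i$ be the event that $I_i$ or $I_{i-1}$ is bad. Outside $E_i$, both $\ud(\tilde M-\hat M)$ and $\tilde U-U$ vanish on $I_i$. Therefore
\[
\|\ind_{I_i}\dot\Gamma\|_{\sH^\varkappa}^2+\int_{I_i}\ud\langle\tilde M-\hat M\rangle+\int_{I_i}(\tilde U-U)^2\,\ud t\le C\,\Xi_i\ind_{E_i}.
\]

\emph{Step 3: The cost of the correction.} Fractional differentiation gives $\Gamma_t=\int_0^tK(t-r)\varphi_r\,\ud r$. Here $\varphi$ on $[0,t]$ is determined by $\Gamma$ on $[0,t]$, so $\varphi$ is progressive, and
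\[
\int_0^\infty\varphi_r^2\,\ud r=C\int_\R|\lambda|^{2\varkappa}\Big|\int_0^Ne^{-\mathrm i\lambda t}\,\ud\Gamma_t\Big|^2\ud\lambda .
\]
The part with $|\lambda|>1$ is at most $C\sum_i\|\ind_{I_i}\dot\Gamma\|^2_{\sH^\varkappa}$. For $|\lambda|\le1$, note that $|\lambda|^{2\varkappa}$ is integrable. Apply the It\^o isometry to $\tilde M-\hat M$. To $\tilde U-U$, apply integration by parts and Plancherel's theorem. Altogether,
\[
\bE^*\int_0^\infty\varphi_r^2\,\ud r\le C+C\sum_{i<N}\bE^*[\Xi_i\ind_{E_i}],
\]
with $C$ independent of $R$. The probability of $E_i$ is at most $2\|m\|^2/R$. By Step 1, $\sup_i\bE^*[\Xi_i\ind_{E_i}]\to0$ as $R\to\infty$.

Take $\theta'=\hat\theta+\varphi$ with $R$ large. The energy bound follows from the triangle inequality. Finally,
\[
\int_0^tK(t-r)(\ud W_r+\theta'_r\ud r)=\hat M_t+\hat Y_t+\Gamma_t=\tilde M_t+\tilde U_t+\hat Y^0_t ,
\]
and $|\tilde U+\hat Y^0|\le1-2\eta$.
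\end{proof}

\begin{proof}[Proof of Theorem \ref{entropy} (conclusion)]
Assume the condition in (a), and apply Lemma \ref{truncation} on $[0,\lceil N\rceil]$. Let $F=\frac\eps2\langle\tilde M\rangle$, with $F=0$ at negative times. Let $\bar F$ be the convolution of $F$ with a smooth probability density supported in $(0,1)$. Then $\bar F$ is adapted, $|F-\bar F|\le\eps R$, and the first two derivatives of $\bar F$ are bounded by $C\eps R$.

It follows that $\bar F_t=\int_0^tK(t-r)\varphi'_r\,\ud r$, where $\varphi'$ is a constant multiple of the fractional derivative of order $\varkappa$ of $\ud\bar F/\ud t$. We have $|\varphi'_r|\le C\eps R$ if $\varkappa\ge0$, and $|\varphi'_r|\le C\eps R\,r^{-\varkappa}$ if $\varkappa<0$. Hence
\[
\int_0^N(\varphi'_r)^2\,\ud r\le C\eps^2R^2(N+N^{2-2H})=o(N).
\]

Apply Lemma \ref{past} to the drift $\theta'-\varphi'$. The resulting process satisfies
\[
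|X'-(\tilde M-F)|\le(1-2\eta)+\eta+\eps R\le1
\]
for small $\eps$. The process $\exp(\eps(\tilde M-F))$ is a martingale, since $\langle\tilde M\rangle$ is bounded. By Remark \ref{projection},
\[
\limsup\sE/N\le c_H(1-4\eta)^{-1/H}+\delta .
\]
Let $\eta$ and $\delta$ tend to zero.
\end{proof}

\subsection{The effective volatility}
Entropy is strictly convex in the drift $\theta$, but it does not involve the volatility $m$. We show that near-optimality determines $m$ all the same. Recall $\Sigma$ from \eqref{Sigma}, and note that $\Sigma^2T=a_H\eps^2N$.

\begin{thm}[Effective volatility]\label{volatility}
Assume \eqref{standing} and $\eps N^{1/2-H}\to0$. Let $(\bQ,\tilde S)$ be any consistent price systems with $\Ent(\bQ)=\sE+o(N)$. Then
\begin{equation}\label{LLN}
\bE_\bQ\Big[\sup_{t\le T}\big|\langle\log\tilde S\rangle_t-\Sigma^2t\big|\Big]=o(\Sigma^2T).
\end{equation}
If $\Sigma^2T\to v\in[0,\infty)$, then, in law under $\bQ$ on $C([0,1])$,
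\begin{equation}\label{CLT}
\bigg(\frac{\log(S_{tT}/s_0)}{\Sigma\sqrt T}\bigg)_{t\in[0,1]}\longrightarrow\Big(W_t-\frac{\sqrt v}2\,t\Big)_{t\in[0,1]} ,
\end{equation}
where $W$ is a Brownian motion. If $\Sigma^2T\to\infty$, then $\log(S_T/s_0)/(\Sigma^2T)\to-1/2$ in $\bQ$-probability.
\end{thm}

\begin{proof}
We work in the rescaled units. Let $(\theta^*,m^*,Y^*)$ be a minimizer for $c_H$. Write $\theta^*_u=\theta^*(\vartheta_uB)$, and similarly $m^*_u$ and $Y^*_u$.

\emph{Step 1: The drift.} By Theorem \ref{entropy}, $\Ent(\bQ)/N\to c_H$. By \eqref{jensen} and Lemmas \ref{averaging} and \ref{minimizers}, $\bar\theta\to\theta^*$ weakly. Hence
\begin{equation}\label{drift}
\frac1N\bE\int_0^N(\theta_u-\theta^*_u)^2\,\ud u=\frac{2\,\Ent(\bQ)}N-2\,\bE^*[\bar\theta\theta^*]+\|\theta^*\|^2\longrightarrow0 .
\end{equation}

\emph{Step 2: Uniform integrability.} Let $j$ be an independent index, uniform on $\{0,\dots,\lceil N\rceil-1\}$. Put $e=\int_j^{j+1}\theta^2$ and $q=\int_j^{j+1}m^2$. By \eqref{drift}, the variables $e$ are UI along the sequence of markets. Apply Lemma \ref{qv} from the time at which $\int_j^tm^2$ reaches a level $\lambda$. This gives
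\[
\bE[(q-\lambda)^+]\le C\,\bE[(1+e)\ind_{\{q\ge\lambda\}}].
\]
The same lemma gives $\bE q\le C$. So the variables $q$ are UI as well.

\emph{Step 3: The volatility.} Fix an integer $L$. Let $[s,t]=[kL,(k+1)L]$, where $k$ is an independent uniform choice among the indices of such intervals contained in $[0,N]$. Put
\[
D=\int_s^t(m-m^*)\,\ud B,\qquad d=\int_s^t(m-m^*)^2\,\ud r .
\]
Subtracting \eqref{cell} from \eqref{identity} shows that, for each $k$, the variable $D-D'$ is $\sF_s$-measurable, where
\begin{multline*}
D'=Y^*_t-Y_t+\frac\eps2\int_s^tm_r^2\,\ud r+\int_s^tK(t-r)(\theta_r-\theta^*_r)\,\ud r\\
+\int_s^t\big(K_H(t,r)-K(t-r)\big)(\ud B_r+\theta_r\ud r).
\end{multline*}
Thus $D=D'-\bE[D'|\sF_s]$. By Lemma \ref{qv}, \eqref{drift} and \eqref{kernel}, the three integrals in $D'$ tend to zero in $L^1$. So $\limsup\bE|D|\le4$, whatever the value of $L$.

Stop the martingale $\int_s^\cdot(m-m^*)\,\ud B$ when its absolute value reaches $\lambda$. Doob's inequality and the It\^o isometry give $\bQ[d>\lambda^2]\le2\,\bE|D|/\lambda$. Hence, for every $\delta>0$,
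\[
\limsup\bQ[d/L>\delta]\le8/\sqrt{\delta L}.
\]
Now $d/L$ is at most twice the sum of the averages of $m^2$ and $(m^*)^2$ over $[s,t]$. By Step 2 and Jensen's inequality, these averages are UI, uniformly in $L\le N$. Therefore $\limsup\bE[d/L]\to0$ as $L\to\infty$. The incomplete interval at the end of $[0,N]$ is negligible, again by Step 2. We conclude that
\[
\frac1N\bE\int_0^N(m_u-m^*_u)^2\,\ud u\longrightarrow0 .
\]

\emph{Step 4: Limit theorems.} By Step 3 and the ergodic theorem, $N^{-1}\int_0^{Nt}m^2\to a_Ht$ in $L^1$ for each $t\in[0,1]$. By monotonicity, the supremum over $t$ of the error also tends to zero in $L^1$. This is \eqref{LLN}. Finally,
\begin{equation}\label{logprice}
\bigg|\log\frac{S_{tT}}{s_0}-\eps\int_0^{Nt}m\,\ud B+\frac{\eps^2}2\int_0^{Nt}m^2\,\ud r\bigg|\le2\eps=o(\Sigma\sqrt T).
\end{equation}
The remaining claims follow from \eqref{LLN} and the central limit theorem for continuous martingales.
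\end{proof}

\section{Applications}\label{appl}

\subsection{Optimal investment}
Let $\mathscr C$ be the set of terminal liquidation values of self-financing strategies of finite variation that start from zero and whose liquidation values are bounded below. For a risk aversion $\gamma>0$ and a bounded liability $G$, the optimal certainty equivalent is
\[
u(G)=\sup_{V\in\mathscr C}\Big(-\frac1\gamma\log\bE_\bP\big[e^{-\gamma(V-G)}\big]\Big).
\]

We use the duality theorem of Czichowsky and Schachermayer \cite[Section 3]{CS}, which for exponential utility says the following. Suppose that a positive continuous price process has an equivalent consistent price system for every level of costs, and has one of finite entropy, possibly only absolutely continuous, at the level $\eps$. Then $\gamma u(0)=\sE$, and the infimum defining $\sE$ is attained.

The first hypothesis holds because $S$ has CFS \cite{GRS}, and the second holds by \eqref{frozen}. Applying the theorem under the measure proportional to $e^{\gamma G}\bP$ gives
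\begin{equation}\label{dual}
\gamma u(G)=\min_{(\bQ,\tilde S)}\big(\Ent(\bQ)-\gamma\bE_\bQ[G]\big).
\end{equation}
Theorem \ref{entropy} now has the following meaning.

\begin{cor}[Value of the market]\label{value}
With fixed parameters,
\[
\lim_{\eps\to0}\ \frac{\gamma\,u(0)}{T(\sigma/\eps)^{1/H}}=\begin{cases}c_H,&H>1/4,\\ b_H,&H<1/4.\end{cases}
\]
The limit is strictly positive unless $H=1/2$.
\end{cor}

Thus, for $H<1/4$, the value of the market is to leading order the small-ball exponent of the log-price, divided by $\gamma$. This is the quantity whose finiteness CFS asserts.

\subsection{Option prices}
The seller's indifference price of $G$ is $\pi(G)=u(0)-u(G)$. The buyer's price is $-\pi(-G)$, and the proof below gives the same limits for it.

\begin{cor}[Indifference prices]\label{prices}
Assume \eqref{standing} and $\gamma=o(N)$.
\begin{enumerate}[\upshape(a)]
\item Let $H\in(0,1)$ and $\Sigma^2T\to v\in(0,\infty)$. For every bounded continuous $\Phi:C([0,1])\to\R$,
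\[
\pi\big(\Phi((S_{tT})_{t\in[0,1]})\big)\longrightarrow\bE\Big[\Phi\big((s_0e^{\sqrt v\,W_t-vt/2})_{t\in[0,1]}\big)\Big].
\]
\item With fixed parameters and $H>1/2$, the at-the-money put satisfies
\[
\pi\big((s_0-S_T)^+\big)\sim s_0\sqrt{\frac{a_HT}{2\pi}}\ \sigma^{1/(2H)}\,\eps^{1-1/(2H)} .
\]
\item With fixed parameters and $1/4<H<1/2$, we have $\pi((k-S_T)^+)\to k$ for every strike $k>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\bQ^0$ and $\bQ^G$ be minimizers in \eqref{dual} for the liabilities $0$ and $G$. Using each as a competitor for the other gives
\[
\bE_{\bQ^0}[G]\le\pi(G)\le\bE_{\bQ^G}[G],\qquad\Ent(\bQ^G)\le\sE+2\gamma\|G\|_\infty=\sE+o(N).
\]
In all three cases $\eps N^{1/2-H}\to0$, so Theorem \ref{volatility} applies to both measures. Part (a) follows from \eqref{CLT}. In (c), $\Sigma^2T\to\infty$, so $S_T\to0$ in probability.

In (b), $\Sigma^2T\to0$. By \eqref{CLT}, $G/(s_0\Sigma\sqrt T)$ converges in law to the positive part of a standard normal variable, whose mean is $1/\sqrt{2\pi}$. Moreover, $G\le s_0|\log(S_T/s_0)|$. After division by $\Sigma\sqrt T$, the stochastic integral in \eqref{logprice} is bounded in $L^2$, and the other terms tend to zero in $L^1$. So the expectations converge too.
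\end{proof}

\begin{rem}
Under the face-lifting theorem of \cite{GRS}, the superreplication price of a put tends to its strike, whatever the value of $H$. Corollary \ref{prices} shows that indifference prices do distinguish between Hurst indices. With fixed parameters, the price of the at-the-money put tends to the face-lifted value for $1/4<H<1/2$, to the classical Black--Scholes value for $H=1/2$, and to zero for $H>1/2$. For each $H$, the Black--Scholes formula holds with volatility $\Sigma$ at maturities of order $\Sigma^{-2}$.
\end{rem}

\end{document}
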